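# Finite-Dimensional Bounds on $\mathbb{Z}_q$ Polarization and the Scaling Exponent of Polar Codes over Large Prime Alphabets

Claude

*Autonomous unpublished manuscript*

*Abstract*— Let $q$ be prime. Guruswami and Velingker showed that adding two independent copies of a $\mathbb{Z}_q$-valued variable with side information raises its normalized conditional entropy $h$ by at least $\alpha(q)h(1-h)$. They placed the best constant between $q^{-O(1)}$ and $O(1/\log q)$ and asked for its true behavior. We show that $\alpha(q)=(2+o(1))/\log_2q$.

We also determine the worst-case scaling exponent of $q$-ary polar codes with Arıkan's kernel, for which the known upper bounds are polynomial in $q$. It equals $(8\ln2/\pi^2+o(1))(\log_2q)^2$, and a discrete Gaussian noise channel attains this value. With suitable nonzero weights in the kernel, the exponent is bounded independently of $q$. The proofs decompose a channel into $q$-ary symmetric channels, replace these by extremal ones, and follow finitely many noise measures through check and variable nodes.

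## I. INTRODUCTION

Polar codes [2], [3] achieve the symmetric capacity of every channel with a prime input alphabet. Their speed is measured by the scaling exponent $\mu$: a gap $\Gamma$ to capacity requires a block length of about $\Gamma^{-\mu}$. For binary inputs $\mu$ is finite [4], [5], and a series of works has confined it to $[3.579,4.63]$ [5]–[7].

Much less is known for a large prime $q$. Guruswami and Velingker [8] proved finiteness through a conditional entropy sumset inequality with a constant $\alpha(q)\ge q^{-O(1)}$, which gives $\mu\le q^{O(1)}$. They observed that $\alpha(q)=O(1/\log q)$ and left its asymptotics open. Goldin and Burshtein [9] improved the exponent for particular alphabets, and Błasiok *et al.* [10] extended the polynomial bound to general kernels. We know of no earlier lower bound on $\mu$ that grows with $q$.

Entropies of sums have also been studied for their own sake. Tao [11] proved an asymptotic gain of half a bit in torsion-free groups, and Haghighatshoar *et al.* [12] gave a conditional inequality on the integers. Madiman *et al.* [13] developed rearrangement inequalities for entropy on $\mathbb{Z}_q$, and Green *et al.* [15] characterized sums with very small gain. Gavalakis *et al.* [14] have studied a prime-field analogue of Tao's inequality. We do not use that work, and we claim no priority for the case without side information.

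Our approach comes from the analysis of LDPC codes by Wang, Kulkarni, and Poor [1]. They write a channel as a mixture of elementary symmetric channels, replace each constituent by an extremal one having the same noise measure, and iterate the resulting finite-dimensional bound. The two polar transforms are a check node and a variable node, so this program can be applied to them. We use the entropy as the noise measure for the upper bound on $\mu$, and moments of a score and of an estimator for the lower bound.

Sections II and III give the definitions and the results we quote. Section IV determines $\alpha(q)$. Sections V and VI prove the matching upper and lower bounds on the scaling exponent. A comparison and closing remarks follow in Sections VII and VIII, and the longer proofs are in the appendices.

## II. FORMULATION

Throughout, $q$ is prime, entropies are in nats, and
$$L:=\ln q,\qquad \delta_0:=\tfrac12\ln2,\qquad t(h):=\min(h,L-h).$$
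The symbol $o(1)$ refers to $q\to\infty$.

### A. Channels and the MSC Decomposition

A channel $W$ is a pair $(X,Y)$ with $X\in\mathbb{Z}_q$ and $Y$ finite-valued. This covers sources with side information, and discrete memoryless channels with uniform input. Let $\mathbf p=(\mathsf P(X=x|Y))_{x\in\mathbb{Z}_q}$ be the random posterior vector. Following [1, Sec. II-A], we regard $W$ as a mixture of $q$-ary symmetric channels (MSCs) whose parameter $\mathbf p$ is known to the receiver.

### B. The Polar Transform

For independent copies $(X_1,Y_1)$ and $(X_2,Y_2)$ of $W$, the check node and variable node channels are
$$W^-:=\big(X_1+X_2,\,(Y_1,Y_2)\big),\qquad W^+:=\big(X_2,\,(X_1+X_2,Y_1,Y_2)\big).$$
Write $H(W):=H(X|Y)$. By the chain rule,
$$H(W^\mp)=H(W)\pm\Delta(W),\qquad 0\le\Delta(W)\le t(H(W)),$$
where $\Delta(W)$ is called the entropy gain. Iteration gives $N=2^n$ channels $W^s$, $s\in\{-,+\}^n$. Their entropies form a martingale along a uniformly random path $s$.

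The *weighted* transform uses $X_1+aX_2$, with $a\ne0$, in place of $X_1+X_2$.

*Note:* Some encoding conventions lead to $a=-1$. This changes nothing below. Lemma 1 and Theorem 1 hold for every weight, and the bounds in Section VI are invariant under $X\mapsto-X$.

### C. Noise Measures

Let $p_e(W)$ be the error probability of the maximum *a posteriori* estimate of $X$. We use the Bhattacharyya vector of [1] and the sum of its nontrivial entries:
$$CB(d):=\mathsf E\sum_x\sqrt{\mathbf p(x)\mathbf p(x+d)},\qquad Z(W):=\sum_{d\ne0}CB(d).$$

*Lemma 1:* For every channel and every weight,
$$p_e\le Z\le3q\sqrt H,\qquad Z(W^+)\le Z^2,\qquad Z(W^-)\le2Z+Z^2.$$

*Proof:* For one MSC, $Z=(\sum_x\sqrt{\mathbf p(x)})^2-1$. Put $b=1-\max_x\mathbf p(x)$, so that $b\le H(\mathbf p)$. Then $b\le Z\le2\sqrt{qb}+qb\le3q\sqrt b$. Averaging gives the first claim.

The other two claims are the node rules [1, (18), (22)], summed over $d$. At the variable node the new vector is $CB(d)CB(ad)$. At the check node, subadditivity of the square root gives $1+Z(W^-)\le(1+Z)^2$. ∎

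### D. The Sumset Constant and the Scaling Exponent

*Definition 1:* $\alpha(q)$ is the largest $\alpha$ such that every $W$ satisfies $\Delta(W)\ge\alpha H(W)\big(1-H(W)/L\big)$.

Dividing both sides by $L$ gives the normalization of [8].

*Definition 2:* The gap to capacity at length $N=2^n$ is
$$\Gamma_n(W):=L-H(W)-\frac LN\max\Big\{|\mathcal A|:\sum_{s\in\mathcal A}p_e(W^s)\le\tfrac12\Big\}.$$
The scaling exponent $\mu(W)$ is the infimum of those $\mu>0$ for which $\Gamma_n(W)\le2^{-n/\mu}$ for all large $n$. We set $\mu_q:=\sup_W\mu(W)$.

The sum over $\mathcal A$ is the usual bound on the block error probability of successive cancellation decoding. Our results remain valid if $1/2$ is replaced by $1/N$.

## III. THE TRANSFER FUNCTION & EXISTING RESULTS

### A. The Check Node Transfer Function

For two MSCs with entropies $h_i:=H(\mathbf p_i)$, let
$$g(\mathbf p_1,\mathbf p_2):=H(\mathbf p_1*\mathbf p_2)-\tfrac12(h_1+h_2),$$
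where $*$ is cyclic convolution. Then $\Delta(W)=\mathsf E\,g(\mathbf p_1,\mathbf p_2)$ for independent constituents of $W$. Convolution does not decrease entropy, so $g\ge|h_1-h_2|/2$. Jensen's inequality now gives
$$\mathsf E|h_1-H(W)|\le\mathsf E|h_1-h_2|\le2\Delta(W).\tag{1}$$
Thus a small gain forces the constituents to have similar entropies. This allows us to pass from MSCs to general channels without any convexity of $g$.

### B. Existing Results

Let $h_{\rm d}$ denote differential entropy.

*Fact 1 (Pollard [16]):* Let $A,B\subseteq\mathbb{Z}_q$, and let $r(x)$ count the representations of $x$ as an element of $A$ plus an element of $B$. For integers $1\le j\le\min(|A|,|B|)$,
$$\sum_x\min(r(x),j)\ge j\min(q,|A|+|B|-j).$$

*Fact 2 (Entropy Power Inequality [17]):* Independent real variables with finite differential entropies satisfy $e^{2h_{\rm d}(U+V)}\ge e^{2h_{\rm d}(U)}+e^{2h_{\rm d}(V)}$.

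*Fact 3 (Green, Manners, and Tao [15, Theorem 1.3]):* For independent finitely supported variables in an abelian group, put $d(U,V):=H(U-V)-\frac12H(U)-\frac12H(V)$. There are absolute constants $\epsilon_0,C_0>0$ with the following property. If $d(U,V)\le\epsilon_0$, then the uniform variable $U_G$ on some finite subgroup $G$ satisfies $d(U,U_G)\le C_0\,d(U,V)$.

## IV. A ONE-DIMENSIONAL BOUND ON THE ENTROPY GAIN

### A. Replacement of the Constituent MSCs

Let $X$ have law $\mathbf p$, with sorted entries $p^{(1)}\ge\dots\ge p^{(q)}$, and put $p^{(q+1)}=0$. We can generate $X$ by drawing $K$ with
$$\mathsf P(K=k)=k\big(p^{(k)}-p^{(k+1)}\big)$$
and then choosing uniformly among the $k$ most likely symbols. In particular, $\mathsf E[1/K]=p^{(1)}$. Given $J:=\lceil\ln K\rceil$, the variable $X$ takes at most $e^J$ values. Hence
$$\mathsf E\ln K\le H(\mathbf p)\le\mathsf E\ln K+1+H(J).\tag{2}$$

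The replacement for $X$ is the real variable $X^*:=KV$, with $V$ independent and uniform on $[-\frac12,\frac12]$. Its density takes each value $p^{(k)}$ on a set of length one, so $h_{\rm d}(X^*)=H(\mathbf p)$.

*Lemma 2 (MSC Replacement):* Let $X_1^*,X_2^*$ be independent replacements for $\mathbf p_1,\mathbf p_2$. Let $S^*$ be $X_1^*+X_2^*$ reduced modulo $q$ to $[-q/2,q/2)$. Then
$$H(\mathbf p_1*\mathbf p_2)\ge h_{\rm d}(S^*)-\ln\big(1+p_1^{(1)}\big).$$

This is a variant of the rearrangement principle in [13], with a continuous comparison variable. It leads to the following estimate. Both lemmas are proved in APPENDIX I.

*Lemma 3:* There are absolute constants $C,t_0$ such that $\tau:=t(h_1)\ge t_0$ implies
$$g(\mathbf p_1,\mathbf p_2)\ge\delta_0-C\frac{\ln\tau}{\tau}.$$

### B. Combined Results

*Theorem 1:* There are absolute constants $c,C,t_0>0$ such that the following holds for every prime $q$, every weight, and every $W$. With $t=t(H(W))$,
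$$\Delta(W)\ge c\min(1,t),\tag{3}$$
$$\Delta(W)\ge\delta_0-C\,\frac{\ln t}{t}\qquad\text{if }t\ge t_0.\tag{4}$$

*Proof:* A weight only permutes the entries of $\mathbf p_2$, and our bounds on $g$ hold for all pairs. We may therefore ignore the weight.

For a fixed pair of MSCs, $g=d(X_1,-X_2)$. The only subgroups of $\mathbb{Z}_q$ are $\{0\}$ and $\mathbb{Z}_q$, and for these $d(X_1,U_G)$ equals $h_1/2$ and $(L-h_1)/2$. Fact 3 therefore gives $g\ge c_0\min(1,t(h_1))$ with $c_0$ absolute. The function $\min(1,t(\cdot))$ is 1-Lipschitz. By (1),
$$\min(1,t)\le\Delta/c_0+2\Delta,$$
which proves (3).

For (4) we may assume $\Delta\le1$. Then (1) and Markov's inequality give $\mathsf P(t(h_1)<t/2)\le4/t$. Apply Lemma 3 outside this event and $g\ge0$ on it. ∎

*Theorem 2:* $\alpha(q)=(2+o(1))/\log_2q$.

*Proof:* Fix $\epsilon>0$, and take $t_1\ge1$ such that (4) gives $\Delta\ge\delta_0-\epsilon$ whenever $t\ge t_1$. We have $H(1-H/L)\le\min(t,L/4)$. So the ratio $\Delta/(H(1-H/L))$ is at least $4(\delta_0-\epsilon)/L$ when $t\ge t_1$, and at least $c/t_1$ when $0<t<t_1$. Hence $\liminf L\alpha(q)\ge4\delta_0$.

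Conversely, let $Y$ be constant and let $X$ be $\mathrm{Bin}((q-1)/2,1/2)$. No reduction modulo $q$ occurs in $X_1+X_2$. The entropy of $\mathrm{Bin}(m,1/2)$ is $\frac12\ln(\pi em/2)+o(1)$, so $H=L/2+O(1)$ and $\Delta=\delta_0+o(1)$. Finally, $4\delta_0/L=2/\log_2q$. ∎

## V. UPPER BOUNDS ON THE SCALING EXPONENT

The next lemma converts a contracting function of the entropy into a bound on the gap. It follows the two-stage method of [4]–[6] and is proved in APPENDIX II.

*Lemma 4:* Let $0<\epsilon\le1/4$ and $0<\lambda<1$. Let $\phi$ be bounded on $[0,L]$ and bounded below by a positive multiple of $t(h)^{\epsilon/4}$. Suppose that every $W$ satisfies
$$\tfrac12\phi(H(W^-))+\tfrac12\phi(H(W^+))\le\lambda\phi(H(W)).\tag{5}$$
Then $\Gamma_n(W)\le C'\big(\lambda^{(1-2\epsilon)n}+2^{-\epsilon n/5}\big)$, with $C'$ independent of $n$ and $W$. The weights may vary from node to node.

We will use the concave function $\psi(h):=(t(h)/L)^\gamma$, where $\gamma=\epsilon/4$. The binomial series gives
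$$\tfrac12\psi(h+\Delta)+\tfrac12\psi(h-\Delta)\le\Big(1-\frac{\gamma(1-\gamma)\Delta^2}{2t(h)^2}\Big)\psi(h).\tag{6}$$

### A. Arıkan's Kernel

*Theorem 3:* $\mu_q\le(8\ln2/\pi^2+o(1))(\log_2q)^2$.

*Proof:* Fix $\epsilon\in(0,1/4]$. By Theorem 1 there is $t_1\ge1$ such that $\Delta\ge(1-\epsilon)\delta_0$ when $t\ge t_1$. Put
$$c'=\tfrac12\gamma(1-\gamma)c^2,\qquad\kappa=\epsilon\sqrt{c'},\qquad\theta_0=1-\cos\frac{\pi(1-\epsilon)\delta_0}{L},\qquad\theta=(1-\epsilon)\theta_0.$$
Note that $\theta<1/L^2$. Take $\phi(h)=\sin(\pi h/L)+\kappa\psi(h)$.

Averaging over $h\pm\Delta$ multiplies the sine by $\cos(\pi\Delta/L)$. Together with (3) and (6), this shows that the average of $\phi$ lies below $\phi(h)$ by at least
$$\theta_0\sin(\pi h/L)\,\mathbf 1\{t\ge t_1\}+\frac{\kappa c'\psi(h)}{\max(1,t^2)}.$$
For large $q$ this is at least $\theta\phi(h)$, as the following three cases show.

1. If $t<t_1$, then $\sin(\pi h/L)\le\pi\psi(h)$, and $\kappa c'/t_1^2\ge\theta(\pi+\kappa)$ for large $q$.
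2. If $t_1\le t\le\sqrt{c'}L$, then $\theta_0\ge\theta$ and $c'/t^2\ge\theta$.
3. If $t>\sqrt{c'}L$ and $q$ is large, then $t\ge t_1$ and $\sin(\pi h/L)\ge2\sqrt{c'}$. Hence $\epsilon\theta_0\sin(\pi h/L)\ge\theta\kappa\psi(h)$.

Thus (5) holds with $\lambda=1-\theta$. For large $q$, Lemma 4 gives
$$\mu_q\le\frac{\ln2}{(1-2\epsilon)\theta},\qquad\theta=(1+o(1))(1-\epsilon)^3\frac{\pi^2\delta_0^2}{2L^2}.$$
Let $\epsilon\to0$, and note that $2L^2\ln2/(\pi^2\delta_0^2)=(8\ln2/\pi^2)(\log_2q)^2$. ∎

### B. Weighted Kernels

Random nonzero weights appear in the $\mathsf{GF}(q)$ ensemble of [1]. They have been studied for polarization in [3], [18]. We show that they remove the dependence of the exponent on $q$.

*Theorem 4:* There is an absolute $c>0$ such that, for every prime $q$ and every $W$, some weight gives $\Delta(W)\ge c\,t(H(W))$. If such a weight is used for each synthetic channel, the scaling exponent is at most an absolute constant.

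*Proof:* Draw $K$ from the posterior vector as in Section IV-A, and put $m=\mathsf E\ln K$. Given $Y_1,Y_2,K_1,K_2$, the collision probability of $X_1+aX_2$, averaged over $a\ne0$, is at most $1/(K_1K_2)+1/(q-1)$. Entropy is at least minus the logarithm of the collision probability. Therefore
$$\mathsf E_aH(W^-)\ge\mathsf E\min(\ln K_1+\ln K_2,L)-\ln3\ge2m-\frac{m^2}{L}-\ln3.$$
The last step uses $\min(x+y,L)\ge x+y-xy/L$ on $[0,L]^2$.

A nonnegative integer variable of mean $x$ has entropy at most $1+\ln(1+x)$. Applying this to $J$ and to $\lceil L\rceil-J$ in (2) gives
$$0\le H(W)-m\le2+\ln(2+t(m)).$$
Hence $\mathsf E_a\Delta\ge t(m)/2-4-\ln(2+t(m))$. This exceeds $t(H(W))/4$ once $t(H(W))$ is above an absolute constant. Below that constant, (3) suffices.

By (6), the function $\phi=\psi$ with $\epsilon=1/4$ satisfies (5) for an absolute $\lambda<1$. Lemma 4 gives the last claim. ∎

## VI. A MATCHING LOWER BOUND

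For real Gaussian noise, a check node doubles the variance and a variable node halves it. The entropy then performs a simple random walk with step $\delta_0$. On $\mathbb{Z}_q$ this is only approximately true, while $\mu_q$ concerns $n\to\infty$ with $q$ fixed. We must therefore keep the approximation errors from accumulating. Throughout this section $q$ is sufficiently large.

### A. Two Opposing Noise Measures

Put $\zeta=2\pi/q$ and $\omega=e^{i\zeta}$, and suppose that all posterior vectors are strictly positive. The *scores* of $W$ are
$$\Lambda_\pm:=\mathbf p(X\pm1)/\mathbf p(X).$$
They have mean one. An *estimator* is a complex variable $T=\omega^X\tau(Y)$ of mean one, where $\tau$ is any function of $Y$.

A change of summation index gives $\mathsf E[T\Lambda_+]=\omega^{-1}$. The Cauchy–Schwarz inequality then yields the Chapman–Robbins bound [19]
$$|\omega-1|\le\|T-1\|_2\,\|\Lambda_+-1\|_2.\tag{7}$$

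*Definition 3:* $W$ is $(\sigma,\rho)$-regular if both scores and some estimator satisfy
$$\|\Lambda_\pm-1\|_2\le\frac{1+\rho}{\sigma},\qquad\|\Lambda_\pm-1\|_4\le\frac3\sigma,$$
$$\|T-1\|_2\le(1+\rho)\zeta\sigma,\qquad\|T-1\|_4\le3\zeta\sigma.$$

Let $\mathcal I:=[L^3,q/L^3]$. The score bounds keep a channel from being reliable, and the estimator bounds keep it from being useless.

*Lemma 5:* If $W$ is $(\sigma,1/4)$-regular with $\sigma\in\mathcal I$, then $p_e(W)>1/2$ and $L-H(W)\ge1/4$.

*Proof:* Since $\max\mathbf p\le1/q+\sum_x|\mathbf p(x+1)-\mathbf p(x)|$, we have
$$1-p_e\le1/q+\|\Lambda_+-1\|_1<1/2.$$
Next put $\hat p=\mathsf E[\omega^X|Y]$. From $\mathsf E[\tau\hat p]=1$ we obtain $\mathsf E|\hat p|^2\ge1/\mathsf E|T|^2\ge1/2$. Pinsker's inequality gives $|\hat p|^2\le2(L-H(\mathbf p))$. ∎

### B. Check and Variable Node Iterations

*Lemma 6:* Let $W$ be $(\sigma,\rho)$-regular, with $\sigma\in\mathcal I$ and $\rho\le1/4$. Put $\rho'=\rho+20/L^6$. Then $W^-$ is $(\sqrt2\sigma,\rho')$-regular and $W^+$ is $(\sigma/\sqrt2,\rho')$-regular.

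*Proof:* Let subscripts $1,2$ refer to the two copies. At the check node, the scores and an estimator are
$$\mathsf E\Big[\frac{\Lambda_{1,\pm}+\Lambda_{2,\pm}}2\,\Big|\,X_1+X_2,Y_1,Y_2\Big]\qquad\text{and}\qquad T_1T_2.$$
The first formula is the discrete form of the projection identity behind Stam's inequality [17]. At the variable node they are
$$\Lambda_{1,\mp}\Lambda_{2,\pm}\qquad\text{and}\qquad(\overline{T_1}+T_2)/2.$$
The last variable is an estimator because $\omega^{-X_1}=\omega^{X_2}\omega^{-(X_1+X_2)}$.

Conditional expectation contracts both norms. It therefore suffices to treat averages and products of independent variables $1+b_1$ and $1+b_2$ such that
$$\mathsf Eb_j=0,\qquad\|b_j\|_2\le(1+\rho)x,\qquad\|b_j\|_4\le3x.$$
Here $x\in\{1/\sigma,\zeta\sigma\}$, so $x\le2\pi/L^3$. We have
$$\mathsf E|b_1+b_2|^4\le\mathsf E|b_1|^4+\mathsf E|b_2|^4+6\,\mathsf E|b_1|^2\,\mathsf E|b_2|^2\le(3.65x)^4.$$
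Thus the average satisfies the same bounds with $x/\sqrt2$ in place of $x$. For the product,
$$\|b_1+b_2+b_1b_2\|_2\le\sqrt2(1+\rho)x\Big(1+\frac{(1+\rho)^2x^2}4\Big)\le\sqrt2(1+\rho')x,$$
$$\|b_1+b_2+b_1b_2\|_4\le3.65x+9x^2\le3\sqrt2x.\qquad∎$$

Lemma 6 lets $\rho$ grow slowly. A short run of check nodes brings it back down.

*Lemma 7 (Restoration):* Let $W$ be $(\sigma,1/4)$-regular with $\sigma\in\mathcal I$, and let $\ell=\lceil\ln L\rceil$. After $\ell$ check node steps, the channel is $(\sigma',1/8)$-regular for some $\sigma'$ with
$$\tfrac12\le\frac{\sigma'}{2^{\ell/2}\sigma}\le2.$$

The proof, in APPENDIX III, is a conditional local limit argument. It is in the spirit of the central limit theorem for Fisher information [20].

### C. Combined Results

Let $W_q$ be the channel with uniform input and additive noise $\xi$, where $\mathsf P(\xi=x)\propto e^{-x^2/(2q)}$ for integers $|x|\le(q-1)/2$.

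*Theorem 5:* $\mu(W_q)\ge(8\ln2/\pi^2-o(1))(\log_2q)^2$.

*Proof:* Write $\xi=X-Y$, which is permissible because the noise is symmetric. Apart from one endpoint of exponentially small probability,
$$\Lambda_\pm=\exp\big(-(1\pm2\xi)/(2q)\big).$$
The moments of $\xi/\sqrt q$ tend to those of a standard Gaussian. With $T=\omega^\xi/\mathsf E\omega^\xi$, it follows that $W_q$ is $(\sqrt q,1/8)$-regular.

Divide a uniformly random path into epochs. Each epoch starts from a $(\sigma,1/8)$-regular channel with $\sqrt q/4\le\sigma\le4\sqrt q$. Put
$$n_0=\lfloor L^4\rfloor,\qquad m=\lfloor(L/2-4\ln L)/\delta_0\rfloor.$$
An epoch *succeeds* if its steps do the following, in order.

1. For $n_0$ steps, the number of minus signs less the number of plus signs stays in $(-m,m)$.
2. The next steps move $\sigma$ directly to a value with $\sqrt{q/2}\le2^{\ell/2}\sigma\le\sqrt{2q}$.
3. The last $\ell$ steps are minus signs.

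Parts 2 and 3 prescribe at most $4L$ steps. In a successful epoch $\sigma$ stays in $\mathcal I$. Also $\rho$ stays below $1/4$, since $20(n_0+4L)/L^6<1/8$. By Lemma 7, the final channel can start a new epoch.

For a simple random walk $S_j$ started at zero, $\cos(\pi S_j/2m)/\cos^j(\pi/2m)$ is a martingale. Stopping it at $\pm m$ shows that part 1 has probability at least $\cos^{n_0}(\pi/2m)$. Given the past, an epoch therefore succeeds with probability at least
$$2^{-4L}\cos^{n_0}(\pi/2m)=:e^{-\vartheta n_0},\qquad\vartheta=(1+o(1))\frac{\pi^2\delta_0^2}{2L^2}.$$
Every successful epoch has at least $n_0$ steps. So, for every $n$, a fraction at least $e^{-\vartheta(n+n_0)}$ of the channels $W_q^s$ satisfy the hypothesis of Lemma 5.

None of these channels belongs to a set $\mathcal A$ allowed in Definition 2. Fano's inequality and concavity give $\sum_{s\in\mathcal A}H(W_q^s)=O(n+L)$. For the maximizing set,
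$$\Gamma_n(W_q)=\frac1N\sum_{s\notin\mathcal A}\big(L-H(W_q^s)\big)-\frac1N\sum_{s\in\mathcal A}H(W_q^s)\ge\tfrac14e^{-\vartheta(n+n_0)}-\frac{O(n+L)}{2^n}.$$
Since $\vartheta<\ln2$, we conclude that $\mu(W_q)\ge(\ln2)/\vartheta$. ∎

*Corollary 1:* As $q\to\infty$ through the primes,
$$\mu_q=\Big(\frac{8\ln2}{\pi^2}+o(1)\Big)(\log_2q)^2.$$

## VII. COMPARISON OF BOUNDS

TABLE I sets our results beside the earlier bounds known to us for large prime $q$.

| Quantity | Earlier bound | This paper |
|---|---|---|
| $\alpha(q)$, from below | $q^{-O(1)}$ [8] | $(2-o(1))/\log_2q$ |
| $\alpha(q)$, from above | $O(1/\log q)$ [8] | $(2+o(1))/\log_2q$ |
| $\mu_q$, from above | $q^{O(1)}$ [8], [10] | $(8\ln2/\pi^2+o(1))(\log_2q)^2$ |
| $\mu_q$, from below | constant (erasure channel [5]) | $(8\ln2/\pi^2-o(1))(\log_2q)^2$ |
| Weighted $2\times2$ kernels | $q^{O(1)}$ [10] | $O(1)$ |

TABLE I. BOUNDS FOR LARGE PRIME ALPHABETS.

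Inequality (3) is a short consequence of Fact 3. It already yields the order of $\alpha(q)$ and the bound $\mu_q=O(\log^2q)$. The leading constants require the replacement argument of Section IV-A, and the lower bound on $\mu_q$ requires Section VI.

Our results are asymptotic in $q$ and do not improve the numerical bounds for small alphabets in [7], [9]. The lower bound concerns the unweighted $\mathbb{Z}_q$-linear construction. It does not apply to multilevel schemes built from binary codes.

## VIII. CONCLUSIONS

We have found the asymptotics of the conditional entropy sumset constant asked for in [8], and of the worst-case scaling exponent of polar codes over prime alphabets. One mechanism explains both. Away from the two extremes, each polar step moves the entropy by at least about half a bit. Gaussian noise keeps the step at that size along sufficiently many paths of every length. Polarization then proceeds at the rate at which a random walk leaves an interval of length $\log_2q$ bits.

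Suitable weights make the step proportional to the distance from the nearer extreme, and this removes the dependence on $q$. The best exponent attainable with such weights remains to be determined.

## APPENDIX I
## PROOFS OF THE REPLACEMENT BOUNDS

*Proof of Lemma 2:* First condition on $K_1=a$ and $K_2=b$. Then $X_1,X_2$ are uniform on sets of these sizes, and $X_1+X_2$ has law $r/(ab)$, with $r$ as in Fact 1. Define
$$F_k(j):=ab+kj-j\min(q,a+b-j).$$
Let $D\subseteq\mathbb{Z}_q$ have size $k\le q-1$. For each integer $0\le j\le\min(a,b)$, Fact 1 gives
$$\sum_{x\in D}r(x)\le kj+\sum_x(r(x)-j)_+\le F_k(j).$$

The conditional density of $S^*$ is $r_c/(ab)$, where
$$r_c(x)=\max\Big\{0,\ a+b-q,\ \min\Big(a,b,\frac{a+b}2-|x|\Big)\Big\}.$$
This function is even and nonincreasing in $|x|$. It satisfies $\int\min(r_c,j)=j\min(q,a+b-j)$ for every real $j\in[0,\min(a,b)]$. Consequently,
$$\int_{|x|\le k/2}r_c=F_k\big(r_c(k/2)\big).$$
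At least one of $r_c(k/2)$ and $r_c((k+1)/2)$ is an integer. Take that integer as $j$ and use $F_k\le F_{k+1}$. This gives
$$\sum_{x\in D}r(x)\le\int_{|x|\le(k+1)/2}r_c.$$
Averaging over $K_1,K_2$, we obtain
$$\mathsf P(X_1+X_2\in D)\le\mathsf P(2|S^*|\le k+1).\tag{8}$$

Let $w_1\ge\dots\ge w_q$ be the sorted entries of $\mathbf p_1*\mathbf p_2$. Let $R$ be the rank of $X_1+X_2$ in this order, and put $R^*=2|S^*|$. By (8), $R+1$ stochastically dominates $R^*$.

On $(0,q]$ define $u(x)=w_{\max(1,\lceil x\rceil-1)}$, so that $\int u\le1+w_1$. Stochastic domination and Gibbs' inequality give
$$H(\mathbf p_1*\mathbf p_2)=\mathsf E[-\ln w_R]\ge\mathsf E[-\ln u(R^*)]\ge h_{\rm d}(R^*)-\ln(1+w_1).$$
Finally, $h_{\rm d}(R^*)=h_{\rm d}(S^*)$ by symmetry, and $w_1\le p_1^{(1)}$. ∎

*Proof of Lemma 3:* We may assume $g\le1$. Put $k_i=\ln K_i$, $J_i=\lceil k_i\rceil$, and $D=\mathsf E|k_1-k_2|$. Conditioning on $K_1,K_2$ gives
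$$H(\mathbf p_1*\mathbf p_2)\ge\mathsf E\max(k_1,k_2)=\tfrac12(\mathsf Ek_1+\mathsf Ek_2+D).$$
By independence, for each $i$ there is an integer $j_i$ with $\mathsf E|J_i-j_i|\le D+1$. Gibbs' inequality with weights $e^{-|j-j_i|/4}$ gives $H(J_i)\le(D+1)/4+2.1$. By (2),
$$0\le h_i-\mathsf Ek_i\le D/4+3.35.$$
Hence $g\ge D/4-3.35$. It follows that $D\le18$ and $h_1-\mathsf Ek_1\le8$. Since $\mathsf E|k_i-\mathsf Ek_1|\le2D$ for both $i$, we get $\mathsf E|k_i-h_1|\le44$. Thus
$$\mathsf P(|k_i-h_1|\ge\tau/2)\le88/\tau.\tag{9}$$

Two consequences follow for large $\tau$. First,
$$p_1^{(1)}=\mathsf Ee^{-k_1}\le e^{-\tau/2}+88/\tau.$$
Second, let $M=(X_1^*+X_2^*-S^*)/q$, which takes values in $\{-1,0,1\}$. It can be nonzero only if some $K_i\ge q/2$. By (9) this has probability at most $176/\tau$, so $H(M)=O(\ln\tau/\tau)$.

Fact 2 now gives
$$h_{\rm d}(S^*)\ge h_{\rm d}(X_1^*+X_2^*)-H(M)\ge\tfrac12(h_1+h_2)+\delta_0-H(M).$$
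Substitute these estimates into Lemma 2. ∎

## APPENDIX II
## PROOF OF *Lemma 4*

Let $H_j$ and $Z_j$ be the noise measures after $j$ random steps. Choose $\mathcal A=\{s:Z(W^s)\le N^{-2}\}$. By Lemma 1, its total error probability is at most $1/N$. The martingale property gives
$$\Gamma_n\le\mathsf E\big[(L-H_n)\mathbf 1\{s\notin\mathcal A\}\big].$$
Put $n_1=\lceil(1-\epsilon)n\rceil$ and $\eta=\lambda^{4n}$. The implied constants below do not depend on $n$ or $W$. We distinguish three cases at time $n_1$.

1. *$t(H_{n_1})\ge\eta$.* By (5) and Markov's inequality, this has probability $O(\lambda^{n_1}\eta^{-\epsilon/4})=O(\lambda^{(1-2\epsilon)n})$.

2. *$H_{n_1}>L-\eta$.* By the martingale property, the contribution to $\Gamma_n$ is at most $\eta$.

3. *$H_{n_1}<\eta$.* Here $Z_{n_1}\le3q\lambda^{2n}$. Put $\beta=\epsilon/10$ and $z_0=4^{-1/\beta}$.

   While $Z_j\le z_0$, Lemma 1 shows that $\sqrt{Z_j}$ is a supermartingale, because $\sqrt z+\sqrt{2+z}\le2$ for $z\le1/4$. So $Z_j$ exceeds $z_0$ at some time $j\ge n_1$ with conditional probability $O(\lambda^n)$.

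   In the same range, one step multiplies the conditional mean of $Z_j^\beta$ by at most $\frac12(z_0^\beta+(9/4)^\beta)\le3/4$. Hence the probability of staying at or below $z_0$ and ending with $Z_n>N^{-2}$ is at most
$$2^{2\beta n}(3/4)^{n-n_1}=O(2^{-\epsilon n/5}).$$

Adding the three contributions proves the lemma. ∎

## APPENDIX III
## PROOF OF *Lemma 7*

All estimates below are uniform in $W$ and in $\sigma\in\mathcal I$. Put $\nu=2^\ell$. Then $\nu\to\infty$ and $\zeta\sigma\sqrt\nu\to0$. After $\ell$ check node steps, the channel is $(X_\Sigma,Y^\nu)$, where $X_\Sigma=X_1+\dots+X_\nu$.

*1) A Real Error Variable:* Write the given estimator as $T=|T|e^{i\zeta\Xi_0}$. Here $\Xi_0\in(-q/2,q/2]$ is congruent modulo $q$ to $X$ minus a real function of $Y$. Elementary geometry gives
$$\zeta|\Xi_0|\le\pi|T-1|,\qquad\zeta|\Xi_0|\le|T-1|+5|T-1|^2.$$
Put $\Xi=\Xi_0-\mathsf E[\Xi_0|Y]$ and $v=\|\Xi\|_2$. Then $X\equiv m(Y)+\Xi\pmod q$ for a real function $m$, and
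$$\|\Xi\|_4\le6\pi\sigma,\qquad v\le(5/4+o(1))\sigma.$$
Applying (7) to the estimator $e^{i\zeta\Xi}/\mathsf Ee^{i\zeta\Xi}$ gives $v\ge(4/5-o(1))\sigma$. We take $\sigma':=v\sqrt\nu$, which lies in the required range.

*2) The New Estimator:* The sum $\Xi_\Sigma=\sum_j\Xi_j$ has mean zero. Its norms are
$$\|\Xi_\Sigma\|_2=\sigma',\qquad\|\Xi_\Sigma\|_4\le(3^{1/4}+o(1))\sigma'.$$
Since $\zeta\sigma'\to0$, the estimator $T_\Sigma=e^{i\zeta\Xi_\Sigma}/\mathsf Ee^{i\zeta\Xi_\Sigma}$ satisfies
$$\|T_\Sigma-1\|_2\le(1+o(1))\zeta\sigma',\qquad\|T_\Sigma-1\|_4\le(3^{1/4}+o(1))\zeta\sigma'.$$

*3) The Fourth Moment of the Scores:* The new scores are
$$\Lambda_{\Sigma,\pm}=\mathsf E\Big[\frac1\nu\sum_j\Lambda_{j,\pm}\,\Big|\,X_\Sigma,Y^\nu\Big].$$
Expanding the fourth moment of the independent sum gives
$$\|\Lambda_{\Sigma,\pm}-1\|_4\le\frac{3^{1/4}(5/4)^2+o(1)}{\sigma'}<\frac3{\sigma'}.\tag{10}$$

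*4) The Second Moment of the Scores:* Let $\varphi(u)=\mathsf E[e^{iu\Xi_\Sigma/\sigma'}|Y^\nu]$. Let $u$ range over the grid $\zeta\sigma'k$, for integers $|k|\le(q-1)/2$. Define
$$F(z)=\frac{\zeta\sigma'}{2\pi}\sum_u\varphi(u)e^{-iuz}.$$
By Fourier inversion on $\mathbb{Z}_q$, the posterior probability of the symbol $X_\Sigma+j$ is $F((\Xi_\Sigma+j)/\sigma')/\sigma'$. We estimate $\varphi$ in two ranges.

For bounded $u$, put $V_j=\mathsf E[\Xi_j^2|Y_j]$. Taylor expansion of each factor of $\varphi$ gives
$$\mathsf E\Big|\varphi(u)-\exp\Big(-\frac{u^2\sum_jV_j}{2\sigma'^2}\Big)\Big|=O\big(|u|^3\nu^{-1/2}+u^4\nu^{-1}\big).$$
The variable $\sum_jV_j/\sigma'^2$ has mean one and variance $O(1/\nu)$. Hence $\mathsf E|\varphi(u)-e^{-u^2/2}|\to0$ uniformly for bounded $u$.

For large $u$, divide the summands into four equal groups. Let $Q$ be the posterior law of one group sum, and let $\widehat Q$ be its Fourier transform. At the frequency $y=u/\sigma'\in[-\pi,\pi]$,
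$$|e^{iy}-1|\,|\widehat Q(y)|\le\sum_x|Q(x+1)-Q(x)|.$$
The mean of the right side is at most the $L^2$ distance of that group's score from one. By the projection formula of part 3, this distance is $O(1/\sigma')$. Thus $\mathsf E|\widehat Q(y)|=O(1/|u|)$. The four groups are independent, so $\mathsf E|\varphi(u)|=O(u^{-4})$.

Together the two estimates give
$$\mathsf E\Big[\zeta\sigma'\sum_u(1+|u|)\,\big|\varphi(u)-e^{-u^2/2}\big|\Big]\to0.$$
The grid spacing tends to zero and its range tends to infinity. Therefore $F$ and $F'$ converge in probability, uniformly on compact sets, to the standard Gaussian density and its derivative.

At $z=\Xi_\Sigma/\sigma'$, which has second moment one, we have $\Lambda_{\Sigma,\pm}=F(z\pm1/\sigma')/F(z)$. Since $\sigma'\to\infty$, the mean value theorem gives
$$\sigma'(\Lambda_{\Sigma,\pm}-1)\pm z\to0\quad\text{in probability}.$$
Both terms are bounded in $L^4$, by (10) and part 2, so the convergence also holds in $L^2$. Hence $\sigma'\|\Lambda_{\Sigma,\pm}-1\|_2\to1$. For large $q$, all four bounds of Definition 3 now hold with $\rho=1/8$. ∎
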